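\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bE{\mathbb{E}}
\newcommand\bM{\mathbb{M}}
\newcommand\cT{\mathcal{T}}
\newcommand\cG{\mathcal{G}}
\newcommand\cM{\mathcal{M}}
\newcommand\cP{\mathcal{P}}
\newcommand\cE{\mathcal{E}}
\newcommand\cS{\mathcal{S}}
\newcommand\cF{\mathcal{F}}
\newcommand\sA{\mathsf{A}}
\newcommand\sS{\mathsf{S}}
\newcommand\br{\boldsymbol{r}}
\newcommand\bs{\boldsymbol{s}}
\newcommand\dd{\,\mathrm{d}}

\begin{document}
\title[A two-weight regularity theory with arbitrary temporal measures]{A two-weight regularity theory for evolution equations with time-measurable pseudo-differential operators and arbitrary temporal measures}
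\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize maximal $L_q(L_p)$-regularity when the solution and the forcing term are integrated against two arbitrary Borel measures in time. The operator is a time-measurable pseudo-differential operator of any order, or a L\'evy operator which may be unbounded and fully degenerate. For all $1<p,q<\infty$, the estimate is equivalent to a one-sided quadratic Muckenhoupt condition. When $p=q$, it is equivalent to a single Sawyer-type testing condition. We also give a necessary and sufficient condition for the estimate with Besov initial data, and for elliptic symbols we identify the optimal initial data space for every measure which is doubling at the origin.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{equation}\label{eq}
\begin{cases}
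\mathrm{d}u=\psi(t,-i\nabla)u\dd t+f\,\sigma(\mathrm{d}t)&\text{in }(0,T)\times\bR^d,\\
u(0)=u_0&\text{in }\bR^d.
\end{cases}
\end{equation}
Here $T\in(0,\infty]$, $\psi(t,-i\nabla)$ is the Fourier multiplier with a Borel symbol $\psi(t,\xi)$, and $\sigma$ is a measure on $(0,T)$. We ask exactly when
\begin{equation}\label{goal}
\int_{(0,T)}\|u(t)\|_{\dot H_p^{\br}}^q\,\mu(\mathrm{d}t)\le N\Big(\|u_0\|^q_{\dot B_{p,q}^{\bs}}+\int_{(0,T)}\|f(t)\|_{L_p}^q\,\sigma(\mathrm{d}t)\Big),
\end{equation}
where $L_p=L_p(\bR^d,w\dd x)$ and the other two spaces have variable order. The nonnegative Borel measures $\mu$ and $\sigma$ are only required to be finite on compact subsets of $(0,T)$. The usual weighted problem corresponds to $\sigma=v^{1-q'}\mathrm{d}t$. In that case $\partial_tu=\psi(t,-i\nabla)u+g$ with $g=v^{1-q'}f$, and the last integral in \eqref{goal} is $\int\|g(t)\|_{L_p}^qv(t)\dd t$.

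Fix $p\in(1,\infty)$, $\gamma>0$ and $\kappa\in(0,1]$. One of the following two assumptions is in force throughout.
\begin{itemize}
\item \textbf{Smooth symbols (S).} The weight $w$ is in $A_p(\bR^d)$. There is a nonnegative $\delta\in L_{1,loc}([0,T))$ such that $\psi(t,\cdot)\in C^n(\bR^d\setminus\{0\})$ and
$$
\Re[-\psi(t,\xi)]\ge\kappa\delta(t)|\xi|^\gamma,\qquad|D_\xi^\alpha\psi(t,\xi)|\le\kappa^{-1}\delta(t)|\xi|^{\gamma-|\alpha|}\quad(|\alpha|\le n).
$$
Here $n>d/R^w_{p,d}$, where $R^w_{p,d}:=\sup\{p_0\in(1,p\wedge2):w\in A_{p/p_0}\}$.
\item \textbf{L\'evy symbols (L).} We have $w\equiv1$, each $\psi(t,\cdot)$ is the L\'evy--Khintchine exponent of an infinitely divisible law, $\sup_{|\xi|\le1}|\psi(\cdot,\xi)|\in L_{1,loc}([0,T))$, and
$$
\Re[-\psi(t,R\xi)]\ge\kappa R^\gamma\,\Re[-\psi(t,\xi)]\qquad(R\ge1).
$$
\end{itemize}
Assumption (S) with $\delta\equiv1$ contains the class studied in \cite{CKL}. Assumption (L) asks for no ellipticity, symmetry or smoothness. It is satisfied by $-a(t)\xi\cdot\xi$ for every locally integrable matrix $a(t)\ge0$.

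We first recall what is known. For $u_0=0$, maximal regularity with one temporal weight was proved for power weights in \cite{PS} and for one-sided Muckenhoupt weights in \cite{ChK}. Time-measurable operators with Muckenhoupt weights are treated in \cite{GV,CK}, and general L\'evy operators in \cite{Z,DR}. For degenerate second-order equations, \cite{KK,K} use weights built from the least eigenvalue of $a(t)$. All of these are sufficient conditions in which the weights on the two sides are tied to each other.

For $f=0$, Choi, Kim and Lee \cite{CKL} proved \eqref{goal} for a class of measures $\mu$ described by a Laplace transform. For $A_q$ weights their space of initial data is optimal, by the trace theorem of Choi, Lee, Seo and Woo \cite{CLSW}. For general measures, \cite{CKL} points out that neither an inhomogeneous theory nor an identification of the optimal initial data is available. These are the two questions considered here.

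The first is a two-weight problem for a singular integral, and for such problems the Muckenhoupt condition is usually insufficient. Sawyer \cite{S1,S2} solved the problem for maximal functions. The $L_2$ problem for the Hilbert transform was solved in \cite{LSSU,L} by testing the singular operator itself. Extrapolation is not available for a general pair of measures.

We use Littlewood--Paley theory in $x$ to replace the singular integral by a family of positive operators in $t$. A covering argument, carried out in the variable $\sigma([\alpha,t))$, reduces these operators to averages over intervals. Rough L\'evy symbols are handled by random translations, an idea we take from \cite{Z,KP}. Wave packets show that the reduction loses nothing. This gives the following results.
\begin{enumerate}
\item \textbf{The forcing term.} For all $p,q\in(1,\infty)$ and all $\mu,\sigma$, the estimate with $u_0=0$ is equivalent to a condition on the measures of intervals, in which no singular operator is tested (Theorem \ref{main}). If $p$ lies between $2$ and $q$, the condition is a single scalar testing condition. For uniformly parabolic equations with $p,q>2$ or $p,q<2$, two such conditions suffice (Theorem \ref{testing}).
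\item \textbf{The initial data.} For all $\mu$ and all $q\in(0,\infty)$, we characterize the estimate with $f=0$. Under (S), we find the optimal space of data for every measure which is doubling at the origin (Theorem \ref{initial}).
\end{enumerate}
The same condition on $\mu$ and $\sigma$ suffices for every operator with a bounded $H^\infty$-calculus of angle less than $\pi/2$ on an $L_p$-space (Theorem \ref{abstract}).

The second-order case with $p=q$ can be stated at once. An \emph{interval} is always nonempty and has compact closure in $(0,T)$; it may be a single point. A \emph{pair} $J=(J^-,J^+)$ consists of two intervals such that $s<t$ for all $s\in J^-$ and $t\in J^+$. We write $\bar J=[\inf J^-,\sup J^+]$, and $|J|$ for the length of $\bar J$.

\begin{thm}\label{second}
Let $p\in(1,\infty)$, and let $a(t)$ be a symmetric nonnegative definite matrix, locally integrable on $[0,T)$. Let $e(J)$ be the least eigenvalue of $\int_{\bar J}a(t)\dd t$, and put
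$$
\Lambda(J):=e(J)^{-1}\sqrt{\mu(J^+)\sigma(J^-)}.
$$
The solutions of $\mathrm{d}u=a^{lk}(t)u_{x^lx^k}\dd t+f\,\sigma(\mathrm{d}t)$, $u(0)=0$, satisfy the a priori estimate
$$
\int\|u_{xx}(t)\|^p_{L_p(\bR^d)}\,\mu(\mathrm{d}t)\le N\int\|f(t)\|^p_{L_p(\bR^d)}\,\sigma(\mathrm{d}t)
$$
if and only if, for some constant $C$ and all intervals $Q$,
\begin{align*}
\sup_J\Lambda(J)&\le C&&\text{when }p=2,\\
\int\sup_{J:\,J^+\subset Q}\big(\Lambda(J)1_{J^-}\big)^{\frac{2p}{p-2}}\dd\sigma&\le C\mu(Q)&&\text{when }p>2,\\
\int\sup_{J:\,J^-\subset Q}\big(\Lambda(J)1_{J^+}\big)^{\frac{2p}{2-p}}\dd\mu&\le C\sigma(Q)&&\text{when }p<2.
\end{align*}
\end{thm}

The main theorems are stated in Section \ref{sec2}. Section \ref{sec3} contains their applications, including Theorem \ref{second}. In Section \ref{sec4}, Theorems \ref{main} and \ref{initial} are deduced from two propositions, which are proved in Section \ref{sec5}. Theorem \ref{testing} is proved in Section \ref{sec6}. The appendix lists the classical inequalities that we use.

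\subsection*{Notation}
\begin{itemize}
\item $\Psi$ is a Schwartz function with $\cF\Psi\ge0$ supported in $\{1/2\le|\xi|\le2\}$ and $\sum_{j\in\bZ}\cF\Psi(2^{-j}\xi)=1$ for $\xi\neq0$. The operator $\Delta_j$ has the symbol $\cF\Psi(2^{-j}\xi)$, which equals $1$ on $\{|\xi|=2^j\}$.
\item $\bM$ is the Hardy--Littlewood maximal operator in $x$. For a measure $\nu$ in time, $\langle h\rangle^\nu_Q=\nu(Q)^{-1}\int_Qh\dd\nu$ and $M_\nu h=\sup_{\nu(Q)>0}\langle|h|\rangle_Q^\nu1_Q$.
\item Suprema of families of functions are lattice suprema, so their norms are suprema over finite subfamilies. We put $1/0=\infty$ and $0\cdot\infty=0$.
\item The constants $N$, and those implicit in $\lesssim$ and $\approx$, may depend on $d,p,q,\gamma,\kappa,n,w$ and on $\|\br\|_d,\|\bs\|_d$ below. Unless we say otherwise, they do not depend on $\mu,\sigma,\delta$ or $T$.
\end{itemize}

\section{Main results}\label{sec2}

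We use the spaces of \cite{CKL}. Let $\br,\bs:\bZ\to\bR$ be sequences such that $\|\br\|_d:=\sup_j|\br(j+1)-\br(j)|$ and $\|\bs\|_d$ are finite. Put
$$
\|g\|_{\dot H_p^{\br}}:=\Big\|\Big(\sum_{j\in\bZ}|2^{\br(j)}\Delta_jg|^2\Big)^{1/2}\Big\|_{L_p},\qquad
\|g\|_{\dot B_{p,q}^{\bs}}:=\Big(\sum_{j\in\bZ}2^{q\bs(j)}\|\Delta_jg\|_{L_p}^q\Big)^{1/q}.
$$
The choices $\br(j)=\gamma j$ and $\br(j)=\gamma(j\vee0)$ give norms equivalent to $\|(-\Delta)^{\gamma/2}g\|_{L_p}$ and $\|(1-\Delta)^{\gamma/2}g\|_{L_p}$.

\begin{defn}[Solution]
Let $\cS_0$ be the set of $g$ with $\cF g\in C_c^\infty(\bR^d\setminus\{0\})$. A \emph{test function} is a finite sum of products $h(t)g(x)$, where $g\in\cS_0$ and $h$ is bounded and Borel with compact support in $(0,T)$. Let $\cT_{t,s}$ be the multiplier with symbol $\exp\int_s^t\psi(r,\xi)\dd r$. For $u_0\in\cS_0$ and a test function $f$, the solution of \eqref{eq} is
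$$
u(t)=\cT_{t,0}u_0+\cG f(t),\qquad\cG f(t):=\int_{(0,t)}\cT_{t,s}f(s)\,\sigma(\mathrm{d}s).
$$
\end{defn}

All estimates are stated for such data. Once \eqref{goal} holds, the solution operator extends uniquely to the completions, which is how solutions are defined in \cite{CKL}. By linearity, $f$ and $u_0$ can be treated separately.

The symbol enters our conditions only through
$$
\phi(s,t,\xi):=\int_s^t\Re[-\psi(r,\xi)]\dd r,\qquad\phi_j(s,t):=\min_{|\xi|=2^j}\phi(s,t,\xi).
$$
The function $\phi_j$ is continuous, and it increases with the interval $[s,t]$. Under either assumption,
\begin{equation}\label{scaling}
\phi_j(s,t)\ge\kappa^22^{m\gamma}\phi_{j-m}(s,t)\qquad(m\ge0).
\end{equation}
For a pair $J$ we define
$$
\lambda(J):=\sup\big\{2^{\br(j)}:\phi_j(\inf J^-,\sup J^+)\le1\big\}\in(0,\infty].
$$
If (S) holds with $\delta\equiv1$ and $\br(j)=\varepsilon\gamma j$, $\varepsilon>0$, then $\lambda(J)\approx|J|^{-\varepsilon}$. Maximal regularity is the case $\varepsilon=1$.

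\begin{defn}
For an array $(c_{lk})$, put $\|c_{lk}\|_{\ell^p(\ell^2)}:=(\sum_k(\sum_l|c_{lk}|^2)^{p/2})^{1/p}$. The \emph{quadratic Muckenhoupt constant} $\sA_{p,q}$ is the least $C\in[0,\infty]$ such that
\begin{equation}\label{quad}
\big\|c_{lk}\,\lambda(J_l)\sigma(J_l^-)1_{J_l^+}\big\|_{L_q(\mu;\ell^p(\ell^2))}\le C\big\|c_{lk}1_{J_l^-}\big\|_{L_q(\sigma;\ell^p(\ell^2))}
\end{equation}
for all finite sequences of pairs $J_l$ and all finite arrays $c_{lk}\ge0$.
\end{defn}

With a single term, \eqref{quad} is the one-sided Muckenhoupt condition
\begin{equation}\label{muck}
\lambda(J)\mu(J^+)^{1/q}\sigma(J^-)^{1/q'}\le C.
\end{equation}
Quadratic versions of the two-weight $A_p$ condition were introduced for dyadic operators by Vuorinen \cite{V}; see also \cite{HV}.

\begin{thm}\label{main}
Let $p,q\in(1,\infty)$, and assume (S) or (L). The estimate
\begin{equation}\label{forcing}
\|\cG f\|_{L_q(\mu;\dot H_p^{\br})}\le N_0\|f\|_{L_q(\sigma;L_p)}
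\end{equation}
holds for some $N_0<\infty$ and all test functions $f$ if and only if $\sA_{p,q}<\infty$. The least constant satisfies $N_0\approx\sA_{p,q}$.
\end{thm}

In particular, under (S) with $\delta\equiv1$, maximal regularity for one symbol and one weight $w$ implies it for all of them.

\begin{defn}
Define $q^*$ by $1/q^*=|1/2-1/q|$, and $p^*$ likewise. For a pair $J$ and an interval $Q$, put
$$
\Lambda(J):=\lambda(J)\sqrt{\mu(J^+)\sigma(J^-)},\quad\Lambda_Q^-:=\sup_{J^+\subset Q}\Lambda(J)1_{J^-},\quad\Lambda_Q^+:=\sup_{J^-\subset Q}\Lambda(J)1_{J^+}.
$$
Let $\sS_2:=\sup_J\Lambda(J)$. For $q\ne2$, let $\sS_q$ be the least $C$ such that, for all intervals $Q$,
$$
\|\Lambda_Q^-\|_{L_{q^*}(\sigma)}\le C\mu(Q)^{1/q^*}\quad\text{if }q>2,\qquad\|\Lambda_Q^+\|_{L_{q^*}(\mu)}\le C\sigma(Q)^{1/q^*}\quad\text{if }q<2.
$$
For $2<q<p$, let $\sS_{p,q}$ be the least $C$ such that, for all intervals $G$,
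$$
\Big\|\sup_{\mu(Q)>0}\Big(\frac1{\mu(Q)}\int_G(\Lambda_Q^-)^{p^*}\dd\sigma\Big)^{1/p^*}1_Q\Big\|_{L_\rho(\mu)}\le C\sigma(G)^{1/\rho},\qquad\frac1\rho=\frac1q-\frac1p.
$$
For $p<q<2$, let $\sS_{p,q}$ be the constant $\sS_{p',q'}$ computed after exchanging $(\mu,J^+)$ with $(\sigma,J^-)$.
\end{defn}

\begin{thm}\label{testing}
Let $p,q\in(1,\infty)$.
\begin{enumerate}[(i)]
\item If $2\le p\le q$ or $q\le p\le2$, then $\sA_{p,q}\approx\sS_q$.
\item Suppose that $\lambda(J)\approx|J|^{-\varepsilon}$ for some $\varepsilon>0$. If $2<q<p$ or $p<q<2$, then $\sA_{p,q}\approx\sS_q+\sS_{p,q}$, with constants depending also on $\varepsilon$.
\end{enumerate}
\end{thm}

We turn to the initial data. Put
$$
j(t):=\sup\{j:\phi_j(0,t)\le1\}\in\bZ\cup\{\infty\},\qquad W_j:=\mu(\{t:j(t)\ge j\}).
$$
For $\psi=-|\xi|^\gamma$ this gives $W_j=\mu((0,2^{-j\gamma}])$.

\begin{thm}\label{initial}
Let $p\in(1,\infty)$ and $q\in(0,\infty)$, and let $u(t)=\cT_{t,0}u_0$ with $u_0\in\cS_0$.
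\begin{enumerate}[(i)]
\item Assume (S) or (L). The least constant in $\|u\|_{L_q(\mu;\dot H_p^{\br})}\le N_1\|u_0\|_{\dot B_{p,q}^{\bs}}$ satisfies
$$
N_1\approx\sup_{j\in\bZ}W_j^{1/q}\big\|(2^{\br(l)-\bs(l)})_{l\le j}\big\|_{\ell^\rho},\qquad\frac1\rho=\Big(\frac1{p\wedge2}-\frac1q\Big)\vee0.
$$
\item Assume (S), and suppose that $W_j<\infty$ for all $j$. Put
$$
\|u_0\|_X^q:=\sum_{m\in\bZ}2^m\Big\|\Big(\sum_{j:\,2^m\le W_j<2^{m+1}}|2^{\br(j)}\Delta_ju_0|^2\Big)^{1/2}\Big\|_{L_p}^q.
$$
Then $\|u_0\|_X\lesssim\|u\|_{L_q(\mu;\dot H_p^{\br})}$. The reverse inequality holds, with some constant, if and only if $W_{j-1}\le C_0W_j$ for some $C_0$ and all $j$.
\end{enumerate}
\end{thm}

\begin{rem}
If each block $\{j:2^m\le W_j<2^{m+1}\}$ has boundedly many elements, then $X$ is the Besov space with $2^{\bs(j)}=2^{\br(j)}W_j^{1/q}$. This is the situation for Muckenhoupt weights \cite{CKL,CLSW}. If $\psi=-|\xi|^\gamma$ and $\mu=t^{-1}|\log t|^{-2}\mathrm{d}t$ near the origin, the lengths of the blocks grow geometrically. Similar block norms describe Bergman spaces with radial weights \cite{PR}.
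\end{rem}

\begin{rem}
Two refinements are not obtained here. For the exponents not covered by Theorem \ref{testing}, we do not reduce \eqref{quad} to testing conditions. When $\lambda(J)\approx|J|^{-\varepsilon}$, these are the ranges $q\le2<p$ and $p<2\le q$. Also, outside the setting of Theorem \ref{initial}(ii), we determine all admissible Besov spaces of data but not the optimal space.
\end{rem}

\section{Examples and Applications}\label{sec3}

\begin{proof}[Proof of Theorem \ref{second}]
The symbol $-a(t)\xi\cdot\xi$ satisfies (L) with $\gamma=2$ and $\kappa=1$. Take $\br(j)=2j$. Then $\|g\|_{\dot H_p^{\br}}\approx\|g_{xx}\|_{L_p}$ and $\lambda(J)\approx e(J)^{-1}$. Apply Theorems \ref{main} and \ref{testing}(i) with $q=p$.
\end{proof}

Every finite measure admits an inhomogeneous estimate with an explicit weight on the right.

\begin{corollary}
Suppose that $\lambda(J)\approx|J|^{-1}$ and $1<q\le p\le2$. Let $\mu\neq0$ be finite, and put $v(t):=\sup_{Q\ni t}\mu(Q)/|Q|$. The solutions of $\partial_tu=\psi(t,-i\nabla)u+g$, $u(0)=0$, satisfy
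$$
\int\|u(t)\|_{\dot H_p^{\br}}^q\,\mu(\mathrm{d}t)\lesssim\int\|g(t)\|_{L_p}^q\,v(t)\dd t.
$$
For $p=q>2$, this fails when $\mu$ is a point mass.
\end{corollary}

\begin{proof}
Put $\sigma=v^{1-q'}\mathrm{d}t$, and let $M$ be the maximal operator for Lebesgue measure in time. Since $\mu(Q)\le|Q|\inf_Qv$, the usual covering argument gives $\mu(Mh>y)\le2y^{-1}\int|h|v\dd t$. By interpolation, $M$ maps $L_q(v\dd t)$ to $L_q(\mu)$, as in \cite{FS}. By (A3), the same holds for $\ell^2$-valued functions. Now
$$
\lambda(J)\sigma(J^-)1_{J^+}\lesssim M(v^{1-q'}1_{J^-}),
$$
so $\sA_{q,q}\lesssim1$. Theorem \ref{testing}(i) gives $\sA_{p,q}\approx\sA_{q,q}$, and Theorem \ref{main} applies.

If $\mu$ is the unit mass at $t_0$ and $q>2$, then $\sigma=|t-t_0|^{q'-1}\mathrm{d}t$. The pair $([s,t_0),\{t_0\})$ shows that $\Lambda^-_{\{t_0\}}(s)\gtrsim(t_0-s)^{q'/2-1}$. Since $(q'/2-1)q^*=-q'$, this function is not in $L_{q^*}(\sigma)$.
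\end{proof}

\begin{example}
Let $\mu=\sigma$ have no atoms. Then $\sA_{p,q}\approx\sup_J\lambda(J)\mu(\bar J)$. The lower bound follows from \eqref{muck}, by splitting $\bar J$ into two intervals of equal mass. The upper bound follows from (A2) and
$$
\lambda(J)\mu(J^-)1_{J^+}\le\lambda(J)\mu(\bar J)M_\mu1_{J^-}.
$$
Let $\delta(t)$ be the least eigenvalue of $a(t)$, and take $\mu=\sigma=\delta(t)\dd t$. Then $e(J)\ge\mu(\bar J)$, and we recover the inhomogeneous estimate of \cite{KK}.

The quantity $e(J)$ can be positive even when $\delta\equiv0$. For $a(t)=(1,t)\otimes(1,t)$ and $T<\infty$, which is the Kolmogorov operator after a change of variables, $e(J)\approx|J|^3$. Hence $\lambda(J)\approx|J|^{-1}$ for $\br(j)=2j/3$, with constants depending on $T$. Our theorems thus give the two-weight form of the hypoelliptic estimates in \cite{B,CZ}.
\end{example}

\begin{example}
The condition does depend on $p$, and \eqref{muck} is sufficient for all measures only when $p=q=2$. To see this, let $T=2$ and $\lambda(J)\approx|J|^{-1}$. Let $\sigma$ be the unit mass at $1$, and let $\mu$ have mass $(2^{-m}\theta_m)^q$ at $t_m=1+2^{-m}$, $m\ge1$, where $\theta$ is a bounded nonnegative sequence. Then \eqref{muck} holds. We claim that
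$$
\sA_{p,q}\approx\|\theta\|_{\ell^\rho},\qquad\frac1\rho=\Big(\frac1q-\frac1{p\vee2}\Big)\vee0.
$$
For the lower bound, use the pairs $(\{1\},\{t_l\})$ and arrays which are diagonal or have only one value of $k$. For the upper bound, we may assume that $1\in J_l^-$ for all $l$. Let $C_k$ be the norm of the part of the array where $2^{-k}\le|J_l|<2^{1-k}$. The left side of \eqref{quad} is at most $N\|(\theta_m\sum_{k\le m}2^{k-m}C_k)_m\|_{\ell^q}$, and $\|(C_k)\|_{\ell^{p\vee2}}$ is at most the norm of the array. H\"older's inequality proves the claim.

Thus \eqref{muck} is insufficient if $q<p\vee2$. By Lemma \ref{dual}, the reflected example covers $q>p\wedge2$.
\end{example}

\begin{rem}
The homogeneous-norm estimate in the main theorem of \cite{CKL} is a case of Theorem \ref{initial}(i). There $\mu$ is a fixed dilate of $t^a\nu(\mathrm{d}t)$ with $a>0$, and the hypothesis reads
$$
\int\mathrm{e}^{-2^{l\gamma}t}\,\nu(\mathrm{d}t)\lesssim2^{l\gamma a}2^{-q(\br(l)-\bs(l))}.
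$$
This gives $W_j2^{q(\br(l)-\bs(l))}\lesssim2^{-(j-l)\gamma a}$ for $l\le j$, so $N_1<\infty$.
\end{rem}

The next result covers, for example, many elliptic boundary value problems.

\begin{thm}\label{abstract}
Let $p,q\in(1,\infty)$, and let $\Omega$ be a $\sigma$-finite measure space. Let $A$ be an injective sectorial operator on $L_p(\Omega)$ with a bounded $H^\infty$-calculus of angle less than $\pi/2$. Let $\sA_{p,q}$ be computed with $\lambda(J)=|J|^{-1}$. For all compactly supported simple functions $f$ with values in the domain of $A$,
$$
\Big\|t\mapsto\int_{(0,t)}A\mathrm{e}^{-(t-s)A}f(s)\,\sigma(\mathrm{d}s)\Big\|_{L_q(\mu;L_p(\Omega))}\le N(A,p,q)\,\sA_{p,q}\|f\|_{L_q(\sigma;L_p(\Omega))}.
$$
\end{thm}

\begin{proof}
We use the contour decomposition of Kalton and Weis \cite{KW}. Choose $\omega<\pi/2$ larger than the angle of the calculus. On the rays $\arg z=\pm\omega$,
$$
A\mathrm{e}^{-tA}=\frac1{2\pi i}\int z\mathrm{e}^{-tz}\,h_\pm(A/|z|)^2\,\frac{\mathrm{d}z}z,\qquad h_\pm(y)^2=\frac{\mathrm{e}^{\pm i\omega/2}y^{1/2}}{\mathrm{e}^{\pm i\omega}-y}.
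$$
The functions $h_\pm$ are holomorphic on a slightly smaller sector and have power decay at $0$ and $\infty$. Write $|z|=2^j\theta$ with $\theta\in[1,2)$, and put $B_j=h_\pm(2^{-j}A/\theta)$. The calculus bounds all finite sums $\sum_j\pm B_j$ uniformly. By (A5),
$$
\|(B_jx)_j\|_{L_p(\ell^2)}\lesssim\|x\|_{L_p},\qquad\|(B_j^*x)_j\|_{L_{p'}(\ell^2)}\lesssim\|x\|_{L_{p'}}.
$$
The pairing of our operator with $g\in L_{q'}(\mu;L_{p'}(\Omega))$ is therefore bounded by an average, over $\theta$ and the sign, of
$$
N\sum_j\iint_{s<t}\frac{2^j}{(1+2^j(t-s))^2}\Big(\int_\Omega|B_jf(s)|\,|B_j^*g(t)|\Big)\sigma(\mathrm{d}s)\mu(\mathrm{d}t).
$$
Now apply \eqref{layers} and Proposition \ref{windows} below, with $\psi=-|\xi|$, $\br(j)=j$ and $b=1$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{initial}}\label{sec4}

Under (L), there is an additive process $Z$ with c\`adl\`ag paths such that $\cT_{t,s}g(x)=\bE g(x+Z_t-Z_s)$; see \cite[Theorems 9.7 and 11.5]{Sato}. Under (S), we put $Z\equiv0$.

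Let $1<b<p\wedge2$. Under (L), put $p_0=b$. Under (S), choose $p_0\in(1,R^w_{p,d})$ with $np_0>d$. By (A1), the operator $\bM_0h:=(\bM|h|^{p_0})^{1/p_0}$ is bounded on $L_p(\bR^d,w\dd x;\ell^2)$ in both cases.

\begin{prop}\label{kernel}
For every $K>0$ there is $N=N(K,b)$ such that, for $g\in\cS_0$, $j\in\bZ$ and $0\le s\le t<T$,
\begin{equation}\label{kerest}
|\Delta_j\cT_{t,s}g(x)|\le N(1+\phi_j(s,t))^{-K}\Big(\bE\big[(\bM_0\Delta_jg)(x+Z_t-Z_s)^b\big]\Big)^{1/b}.
\end{equation}
Under (S), we also have $|\Delta_jg|\lesssim\bM_0\Delta_j\cT_{t,s}g$ whenever $\phi_j(s,t)\le\kappa^{-2}$.
\end{prop}

\begin{prop}\label{windows}
Let $p,q\in(1,\infty)$, $1\le b<p\wedge q\wedge2$ and $[\alpha,\beta]\subset(0,T)$. Let $\Omega$ be a $\sigma$-finite measure space. For $t\in[\alpha,\beta]$ and $G\ge0$, put
$$
I_j(t):=\{s\in[\alpha,t):\phi_j(s,t)\le1\},\qquad H_jG(t):=\sigma(I_j(t))^{1-1/b}\Big(\int_{I_j(t)}G^b\dd\sigma\Big)^{1/b},
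$$
and let $H_jG=0$ outside $[\alpha,\beta]$. For nonnegative functions $G_j$ on $(0,T)\times\Omega$,
$$
\big\|(2^{\br(j)}H_jG_j)_j\big\|_{L_q(\mu;L_p(\Omega;\ell^2))}\le N(p,q,b)\,\sA_{p,q}\big\|(G_j)_j\big\|_{L_q(\sigma;L_p(\Omega;\ell^2))}.
$$
\end{prop}

Both propositions are proved in Section \ref{sec5}. They are linked by the inequality
\begin{equation}\label{layers}
(1+\phi_j)^{-K}\le N(K)\sum_{m\ge0}2^{-m\gamma K}1_{\{\phi_{j-m}\le1\}}.
\end{equation}
To check it, take the least $m\ge0$ with $\phi_{j-m}\le1$. It exists by \eqref{scaling}. If $m\ge1$, then \eqref{scaling} also gives $\phi_j\ge\kappa^22^{(m-1)\gamma}$.

For the converse statements we use wave packets. Fix $\eta$ with $\cF\eta\in C_c^\infty(B_1)$ and $|\eta|\ge1$ on $B_1$. For $|\xi|=2^l$ and a ball $B=B_R(y)$ with $R>2^{1-l}$, put
$$
g_{\xi,B}(x):=\mathrm{e}^{i\xi\cdot x}\eta\big((x-y)/R\big).
$$
Then $g_{\xi,B}\in\cS_0$, $1_B\le|g_{\xi,B}|\lesssim\bM1_B$, and $\Delta_jg_{\xi,B}=0$ for $|j-l|\ge2$. The symbol of $\Delta_l\cT_{t,s}$ is jointly continuous in $(s,t)$ and the frequency. Hence, as $R\to\infty$,
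\begin{equation}\label{packet}
\Delta_l\cT_{t,s}g_{\xi,B}(x)=\exp\Big(\int_s^t\psi(r,\xi)\dd r\Big)g_{\xi,B}(x)+o(1).
\end{equation}
This holds uniformly in $x$, $y$ and $0\le s\le t\le\beta$, for each $\beta<T$.

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Sufficiency.} Let $f$ be supported in $[\alpha,\beta]\times\bR^d$. It is enough to estimate $\cG f(t)$ for $t\in[\alpha,\beta]$, since $\beta$ may then be increased to $T$. Fix $1<b<p\wedge q\wedge2$ and $K$ with $\gamma K\ge\|\br\|_d+1$. Put
$$
F_j(s,\cdot):=\bM_0\Delta_jf(s,\cdot),\qquad G_j(s,y):=F_j(s,y-Z_s).
$$
By \eqref{kerest}, \eqref{layers} and H\"older's inequality in $s$,
\begin{align*}
2^{\br(j)}|\Delta_j\cG f(t,x)|
&\lesssim\sum_{m\ge0}2^{-m}2^{\br(j-m)}\int_{I_{j-m}(t)}\big(\bE\,G_j(s,x+Z_t)^b\big)^{1/b}\sigma(\mathrm{d}s)\\
&\le\sum_{m\ge0}2^{-m}\Big(\bE\big[2^{\br(j-m)}H_{j-m}G_j(t,x+Z_t)\big]^b\Big)^{1/b}.
\end{align*}
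Take the norm in $L_q(\mu;L_p(\ell^2))$. Since $b\le p\wedge q\wedge2$, Minkowski's inequality moves the expectation outside this norm.

Now fix a path of $Z$. Either $Z\equiv0$ or $w\equiv1$, so the translation by $Z_t$ at each fixed time $t$ does not change the norm in $x$. Apply Proposition \ref{windows}, and then remove the translation by $Z_s$ in the same way. Summing in $m$ and using (A1), we obtain
$$
\|\cG f\|_{L_q(\mu;\dot H_p^{\br})}\lesssim\sA_{p,q}\|(F_j)_j\|_{L_q(\sigma;L_p(\ell^2))}\lesssim\sA_{p,q}\|f\|_{L_q(\sigma;L_p)}.
$$

\textbf{Necessity.} Apply \eqref{forcing} to a sum with random signs of finitely many test functions $f_{lk}$. By (A5),
\begin{equation}\label{MZ}
\Big\|\Big(\sum_{j,l,k}|2^{\br(j)}\Delta_j\cG f_{lk}|^2\Big)^{1/2}\Big\|_{L_q(\mu;L_p)}\lesssim N_0\Big\|\Big(\sum_{l,k}|f_{lk}|^2\Big)^{1/2}\Big\|_{L_q(\sigma;L_p)}.
\end{equation}
Let pairs $J_l$ and numbers $c_{lk}\ge0$ be given, and write $\bar J_l=[\alpha_l,\beta_l]$. Choose any $j_l$ with $\phi_{j_l}(\alpha_l,\beta_l)\le1$. Then choose $\xi_l$ with $|\xi_l|=2^{j_l}$ and $\phi(\alpha_l,\beta_l,\xi_l)\le1$. Let $B_k$ be disjoint balls of radius $R$, and put
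$$
f_{lk}(s,x):=c_{lk}w(B_k)^{-1/p}1_{J_l^-}(s)\exp\Big(\int_{\alpha_l}^s\psi(r,\xi_l)\dd r\Big)g_{\xi_l,B_k}(x).
$$
We have $|f_{lk}|\lesssim c_{lk}w(B_k)^{-1/p}1_{J_l^-}\bM1_{B_k}$. By (A1), the right side of \eqref{MZ} is at most $N_0$ times a constant multiple of the norm on the right of \eqref{quad}.

For $t\in J_l^+$, the exponentials in $f_{lk}$ and in \eqref{packet} multiply to $\exp\int_{\alpha_l}^t\psi(r,\xi_l)\dd r$. This number does not depend on $s$, and its modulus is at least $1/\mathrm{e}$. Hence, for large $R$,
$$
|\Delta_{j_l}\cG f_{lk}(t,x)|\ge\tfrac13c_{lk}w(B_k)^{-1/p}\sigma(J_l^-)1_{J_l^+}(t)1_{B_k}(x).
$$
So \eqref{MZ} gives \eqref{quad} with $C\lesssim N_0$ and with $2^{\br(j_l)}$ in place of $\lambda(J_l)$. Taking the supremum over the admissible $j_l$, we get $\sA_{p,q}\lesssim N_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{initial}]
(i) Put $a=p\wedge2$ and $d_l=2^{\br(l)-\bs(l)}$. By (A6), it suffices to show that $N_1$ is comparable to the least constant $C$ in
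\begin{equation}\label{hardy}
\Big\|\Big(\sum_{l\le j(t)}(d_lx_l)^a\Big)^{1/a}\Big\|_{L_q(\mu)}\le C\|x\|_{\ell^q}\qquad(x_l\ge0).
\end{equation}
Let $x_j=2^{\bs(j)}\|\Delta_ju_0\|_{L_p}$. By \eqref{kerest},
$$
\|\Delta_ju(t)\|_{L_p}\lesssim(1+\phi_j(0,t))^{-K}\|\Delta_ju_0\|_{L_p}.
$$
Also $\|(h_j)\|_{L_p(\ell^2)}\le(\sum_j\|h_j\|_{L_p}^a)^{1/a}$. Using \eqref{layers} with $\gamma K\ge\|\br\|_d+\|\bs\|_d+1$, we get
$$
\|u(t)\|_{\dot H_p^{\br}}\lesssim\sum_{m\ge0}2^{-m}\Big(\sum_{l\le j(t)}(d_lx_{l+m})^a\Big)^{1/a}.
$$
Hence $N_1\lesssim C$.

Conversely, let $x$ be finitely supported and let $\beta<T$. If $j(t)\ge l$, then $\phi_l(0,t)\le\kappa^{-2}$ by \eqref{scaling}. The compact sets $\{\xi:|\xi|=2^l,\ \phi(0,t,\xi)\le\kappa^{-2}\}$ decrease in $t$. So there is $\xi_l$ which lies in all those with $j(t)\ge l$.

Take balls $B_l$ of a large radius $R$. They are chosen all equal if $p\ge2$, and disjoint if $p<2$. With random signs $\epsilon_l$, put
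$$
u_0=\sum_l\epsilon_l2^{-\bs(l)}x_lw(B_l)^{-1/p}g_{\xi_l,B_l}.
$$
Then $\|u_0\|_{\dot B^{\bs}_{p,q}}\lesssim\|x\|_{\ell^q}$. For $t\le\beta$, (A5) and \eqref{packet} give
$$
\bE\|u(t)\|^q_{\dot H_p^{\br}}\gtrsim\Big\|\Big(\sum_{l\le j(t)}(d_lx_l)^2w(B_l)^{-2/p}1_{B_l}\Big)^{1/2}\Big\|_{L_p}^q=\Big(\sum_{l\le j(t)}(d_lx_l)^a\Big)^{q/a}.
$$
Integrating and letting $\beta\uparrow T$, we obtain $C\lesssim N_1$.

(ii) Let $P_j:=\|(\sum_{l\le j}|2^{\br(l)}\Delta_lu_0|^2)^{1/2}\|_{L_p}$, which is nondecreasing in $j$. For $k\ge0$,
\begin{equation}\label{abel}
\int P_{j(t)+k}^q\,\mu(\mathrm{d}t)=\sum_j(P_j^q-P_{j-1}^q)W_{j-k}.
\end{equation}
Take $k=0$ and use $W_j\approx\sum_{2^m\le W_j}2^m$. Then \eqref{abel} is comparable to
$$
\sum_m2^m\Big\|\Big(\sum_{j:\,W_j\ge2^m}|2^{\br(j)}\Delta_ju_0|^2\Big)^{1/2}\Big\|^q_{L_p}.
$$
By the triangle inequality and the geometric growth of $2^m$, this is comparable to $\|u_0\|_X^q$.

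The last assertion of Proposition \ref{kernel} and (A1) give $P_{j(t)}\lesssim\|u(t)\|_{\dot H_p^{\br}}$. This proves the first claim. In the other direction, \eqref{kerest}, \eqref{layers} and (A1) give
$$
\|u(t)\|_{\dot H_p^{\br}}\le N(K)\sum_{k\ge0}2^{-k\gamma K}P_{j(t)+k}.
$$
If $W_{j-1}\le C_0W_j$, then \eqref{abel} is at most $NC_0^k\|u_0\|_X^q$. Taking $K$ large proves the reverse inequality.

Finally, suppose that the reverse inequality holds, and test it on $u_0=g_{\xi,B}$ with $|\xi|=2^l$. We have $\|u_0\|_X^q\lesssim W_{l-1}2^{q\br(l)}w(B)^{q/p}$. If $j(t)\ge l-2$, then (S) gives $\phi(0,t,\xi)\le4^\gamma\kappa^{-4}$. By \eqref{packet}, for such $t\le\beta$ and for large $R$,
$$
\|u(t)\|_{\dot H_p^{\br}}\gtrsim2^{\br(l)}w(B)^{1/p}.
$$
Letting $\beta\uparrow T$, we conclude that $W_{l-2}\le C_0W_{l-1}$ with $C_0$ independent of $l$.
\end{proof}

\section{Proof of Propositions \ref{kernel} and \ref{windows}}\label{sec5}

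\subsection{Estimates on fundamental solutions}

\begin{proof}[Proof of Proposition \ref{kernel}]
Fix $\chi\in C_c^\infty(\bR^d\setminus\{0\})$ equal to $1$ on $\{1/2\le|\xi|\le2\}$.

\textbf{Case (S).} Put $\theta=2^{j\gamma}\int_s^t\delta(r)\dd r$, so that $\theta\approx\phi_j(s,t)$. The function
$$
m(\xi)=\chi(\xi)\exp\int_s^t\psi(r,2^j\xi)\dd r
$$
satisfies $\|m\|_{C^n}\lesssim(1+\theta)^n\mathrm{e}^{-c\theta}$ for some $c>0$. We use H\"older's inequality, the Hausdorff--Young inequality and $np_0>d$. They give
\begin{align*}
|\Delta_j\cT_{t,s}g(x)|&\lesssim\big\|(1+|y|)^n\cF^{-1}m\big\|_{L_{p_0'}(\mathrm{d}y)}\big\|(1+|y|)^{-n}\Delta_jg(x-2^{-j}y)\big\|_{L_{p_0}(\mathrm{d}y)}\\
&\lesssim\|m\|_{C^n}\bM_0\Delta_jg(x).
\end{align*}
This is \eqref{kerest}. If $\theta\lesssim1$, the same argument with $-\psi$ in place of $\psi$ proves the last assertion.

\textbf{Case (L).} Let $k_j$ be the convolution kernel of the multiplier $\chi(2^{-j}\xi)$, and put $E(x)=\bE k_j(x+Z_t-Z_s)$. Then $\Delta_j\cT_{t,s}g=E*\Delta_jg$. By H\"older's inequality,
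$$
|E*h|^b\le\|E\|_{L_1}^{b-1}\,|E|*|h|^b\lesssim\|E\|_{L_1}^{b-1}\,\bE\big[(\bM|h|^b)(\cdot+Z_t-Z_s)\big].
$$
Clearly $\|E\|_{L_1}\lesssim1$. Put $\theta=\phi_j(s,t)$. It remains to show that $\|E\|_{L_1}\le N(k)\theta^{-k}$ for every $k\in\mathbb N$ when $\theta>\kappa^{-1}$.

Write $\phi(\xi)=\phi(s,t,\xi)$. This is the real part of a continuous negative definite function, so it is even and $\sqrt\phi$ is subadditive. Together with (L), this gives
$$
\phi(R\xi)\le\kappa^{-1}\phi(\xi)\quad(0\le R\le1),\qquad\kappa R^\gamma\phi(\xi)\le\phi(R\xi)\le4\kappa^{-1}R^2\phi(\xi)\quad(R\ge1).
$$
Hence $U=\{\phi\le1\}$ is a compact symmetric neighborhood of the origin, and it lies in the ball $\{|\xi|\le2^{j+1}(\kappa\theta)^{-1/2}\}$. By Carath\'eodory's theorem, $\phi\le(d+1)^2\kappa^{-1}$ on the convex hull of $U$.

John's theorem provides an invertible matrix $L$ with $L\overline{B_1}\subset\operatorname{conv}U\subset\sqrt d\,L\overline{B_1}$. For this matrix,
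\begin{equation}\label{john}
\|L\|\lesssim2^j\theta^{-1/2},\qquad\phi(L\xi)\lesssim1\quad(|\xi|\le1),\qquad\phi(L\xi)\gtrsim|\xi|^\gamma\quad(|\xi|\ge2\sqrt d).
\end{equation}

Let $\Sigma$ and $\Pi$ be the Gaussian covariance and the L\'evy measure of $Y=L^{T}(Z_t-Z_s)$. Then
$$
\phi(L\xi)=\tfrac12\Sigma\xi\cdot\xi+\int(1-\cos\xi\cdot y)\,\Pi(\mathrm{d}y).
$$
Integrating over $B_1$ gives $\operatorname{tr}\Sigma+\int(1\wedge|y|^2)\,\Pi(\mathrm{d}y)\lesssim1$. We now separate the small jumps, as in \cite{SSW}. The variable $Y$ is the sum of two independent variables, one of which has the exponent
$$
\psi_0(\xi)=-\tfrac12\Sigma\xi\cdot\xi+\int_{|y|\le1}(\mathrm{e}^{i\xi\cdot y}-1-i\xi\cdot y)\,\Pi(\mathrm{d}y).
$$
By \eqref{john}, $\Re[-\psi_0]\ge c|\xi|^\gamma-N$. Moreover, $|D^\alpha\psi_0|\le N(\alpha)(1+|\xi|)$ for $|\alpha|\ge1$. So $\mathrm{e}^{\psi_0}$ lies in a fixed bounded subset of the Schwartz class.

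It follows that all derivatives of the density of $Y$ have uniformly bounded $L_1$-norms. The density $\pi$ of $Z_t-Z_s$ therefore satisfies $\|\Delta^k\pi\|_{L_1}\le N(k)\|L\|^{2k}$. Since $|\xi|^{-2k}\chi(\xi)$ is in $C_c^\infty$, we conclude that
$$
\|E\|_{L_1}\le N(k)2^{-2jk}\|\Delta^k\pi\|_{L_1}\le N(k)\theta^{-k}.\qedhere
$$
\end{proof}

\subsection{The covering argument}

\begin{proof}[Proof of Proposition \ref{windows}]
By approximation with simple functions and monotone convergence, \eqref{quad} extends to countably many pairs. It also extends to coefficients $c_l\in L_p(\Omega)$, with $L_p(\Omega;\ell^2)$ in place of $\ell^p(\ell^2)$.

\textbf{Step 1.} Put $V(s)=\sigma([\alpha,s))$. For $0\le y<\sigma([\alpha,\beta])$, put
$$
\tau(y)=\inf\{s:\sigma([\alpha,s])>y\}.
$$
Then $\tau^{-1}([s,t))=[V(s),V(t))$, and $\tau$ carries Lebesgue measure to the restriction of $\sigma$ to $[\alpha,\beta]$. Let $\tilde G_j=G_j\circ\tau$, extended by zero to $\bR$.

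\textbf{Step 2.} Fix $j$. We have $I_j(t)=[s_j(t),t)$ with $s_j$ nondecreasing. So both endpoints of $\tilde I(t):=\tau^{-1}(I_j(t))$ are nondecreasing in $t$. In particular, no $\tilde I(t')$ lies strictly inside another $\tilde I(t)$ at both ends.

If $|\tilde I(t)|>0$, let $D(t)$ be the dyadic interval which contains the midpoint of $\tilde I(t)$ and satisfies $|\tilde I(t)|/8<|D(t)|\le|\tilde I(t)|/4$. Then
$$
3D(t)\subset\tilde I(t)\subset9D(t).
$$
Suppose that $D(t)$ meets $D(t')$ and $8|D(t')|\le|D(t)|$. Then $|\tilde I(t')|<|D(t)|$, so $\tilde I(t')$ lies strictly inside $3D(t)$ at both ends. This is impossible. Hence the family $\mathcal D_j$ of all distinct intervals $D(t)$ satisfies
\begin{equation}\label{overlap}
\sum_{D\in\mathcal D_j}1_D\le3.
\end{equation}

\textbf{Step 3.} For $D\in\mathcal D_j$, let $E_D=\{t:D(t)=D\}$. Define
$$
J_{j,D}^-:=\bigcap_{t\in E_D}I_j(t),\qquad J^+_{j,D}:=\operatorname{conv}E_D.
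$$
These intervals form a pair, and $D\subset\tau^{-1}(J^-_{j,D})\subset9D$. Since $\phi_j$ is monotone and continuous, $\phi_j(\inf J^-_{j,D},\sup J^+_{j,D})\le1$. Thus $2^{\br(j)}\le\lambda(J_{j,D})$.

Put $c_{j,D}=(|D|^{-1}\int_{9D}\tilde G_j^b\dd y)^{1/b}$, which is a function on $\Omega$. For $t\in E_D$, we have $H_jG_j(t)\le8|D|c_{j,D}\le8\sigma(J^-_{j,D})c_{j,D}$. Consequently,
$$
\sum_j(2^{\br(j)}H_jG_j)^2\le64\sum_j\sum_{D\in\mathcal D_j}\big(c_{j,D}\lambda(J_{j,D})\sigma(J^-_{j,D})\big)^21_{J^+_{j,D}}.
$$

\textbf{Step 4.} By \eqref{quad} and Step 1, it remains to estimate $(c_{j,D}1_{9D})_{j,D}$ in $L_q(\bR;L_p(\Omega;\ell^2))$. Let $M$ be the maximal operator for Lebesgue measure on $\bR$. Since $1_{9D}\le9M1_D$, (A2) allows us to replace $1_{9D}$ by $1_D$. By \eqref{overlap},
$$
\sum_{D\in\mathcal D_j}c_{j,D}^21_D\lesssim(M\tilde G_j^b)^{2/b}.
$$
One more application of (A2), with the exponents $q/b$, $p/b$ and $2/b$, finishes the proof.
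\end{proof}

\section{Proof of Theorem \ref{testing}}\label{sec6}

In the next two lemmas, $\lambda$ may be any positive function of the pair. Pairs with $\mu(J^+)\sigma(J^-)=0$ can be discarded. If $\lambda(J)=\infty$ for one of the remaining pairs, then $\sA_{p,q}=\sS_q=\infty$. So we assume that $0<\Lambda(J)<\infty$.

\begin{lem}\label{dual}
$\sA_{p,q}$ is comparable to the constant $\sA_{p',q'}$ computed after exchanging $(\mu,J^+)$ with $(\sigma,J^-)$.
\end{lem}

\begin{proof}
By H\"older's inequality, \eqref{quad} implies
$$
\sum_{l,k}\lambda(J_l)\sigma(J_l^-)\mu(J_l^+)c_{lk}e_{lk}\le C\|c_{lk}1_{J_l^-}\|_{L_q(\sigma;\ell^p(\ell^2))}\|e_{lk}1_{J_l^+}\|_{L_{q'}(\mu;\ell^{p'}(\ell^2))}.
$$
Conversely, let $(g_{lk})\in L_{q'}(\mu;\ell^{p'}(\ell^2))$ be nonnegative, and take $e_{lk}=\langle g_{lk}\rangle^\mu_{J_l^+}$. Then $e_{lk}1_{J_l^+}\le M_\mu g_{lk}$. By (A2) and duality, the displayed inequality implies \eqref{quad} with the constant $NC$. The displayed inequality is symmetric under the exchange.
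\end{proof}

If $p=q=2$, the squares of the two norms in \eqref{quad} are $\sum c_{lk}^2\Lambda(J_l)^2\sigma(J_l^-)$ and $\sum c_{lk}^2\sigma(J_l^-)$. Hence $\sA_{2,2}=\sS_2$. By Lemma \ref{dual}, we may assume from now on that $q>2$ and $p\ge2$. Put
$$
q_1=q^*/2=(q/2)',\qquad p_1=p^*/2=(p/2)'.
$$
The next lemma is a form of the duality between multipliers of discrete Littlewood--Paley spaces and maximal operators; compare \cite{HaV}.

\begin{lem}\label{maxform}
Let $\cP$ be a finite family of pairs, and let $\sA(\cP)$ be the least constant in \eqref{quad} for pairs from $\cP$. Put
$$
\cM h:=\max_{J\in\cP}\Lambda(J)^2\langle|h|\rangle^\mu_{J^+}1_{J^-}.
$$
Then $\sA(\cP)^2$ is comparable to the norm of $\cM:L_{q_1}(\mu;\ell^{p_1})\to L_{q_1}(\sigma;\ell^{p_1})$.
\end{lem}

\begin{proof}
Put $b_{lk}=c_{lk}^2$. By duality, $\sA(\cP)^2$ is the least $C$ such that, for all $h_k\ge0$,
\begin{equation}\label{squared}
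\sum_{l,k}b_{lk}\sigma(J_l^-)\Lambda(J_l)^2\langle h_k\rangle^\mu_{J_l^+}\le C\Big\|\Big(\sum_lb_{lk}1_{J_l^-}\Big)_k\Big\|_{L_{q_1'}(\sigma;\ell^{p_1'})}\|(h_k)\|_{L_{q_1}(\mu;\ell^{p_1})}.
\end{equation}
The left side is at most $\sum_k\int(\sum_lb_{lk}1_{J_l^-})\cM h_k\dd\sigma$. This gives one inequality.

For the other, choose sets $E_{lk}\subset J_l^-$, disjoint for each fixed $k$, such that
$$
\cM h_k=\sum_l\Lambda(J_l)^2\langle h_k\rangle^\mu_{J_l^+}1_{E_{lk}}.
$$
Given $g_k\ge0$, put $b_{lk}=\langle g_k1_{E_{lk}}\rangle^\sigma_{J_l^-}$. The left side of \eqref{squared} becomes $\sum_k\int g_k\cM h_k\dd\sigma$. By (A4), the first norm on the right is at most $N\|(g_k)\|_{L_{q_1'}(\sigma;\ell^{p_1'})}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{testing}(i)]
Applying $\cM$ to $1_Q$ shows that $\sS_q\lesssim\sA_{p,q}$. For the converse, note that $p_1\ge q_1$. By (A3), it suffices to bound $\cM$ on scalar functions $h\ge0$.

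Let $\Omega_m$ be the union of the intervals $J^+$ with $J\in\cP$ and $\langle h\rangle^\mu_{J^+}>2^m$. Then $\Omega_m\subset\{M_\mu h>2^m\}$. Summing over the components $Q$ of $\Omega_m$, we get
\begin{align*}
\int(\cM h)^{q_1}\dd\sigma&\le\sum_m2^{(m+1)q_1}\sum_Q\int(\Lambda_Q^-)^{q^*}\dd\sigma\\
&\le\sS_q^{q^*}\sum_m2^{(m+1)q_1}\mu(\Omega_m)\lesssim\sS_q^{q^*}\int h^{q_1}\dd\mu.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{testing}(ii)]
Let $2<q<p$, and put $\zeta=q^*/p^*>1$. Then $p^*\zeta'=\rho$, the exponent in the definition of $\sS_{p,q}$.

\textbf{Step 1: necessity.} Lemma \ref{maxform}, with $h_k=c_k^{1/p_1}1_{Q_k}$, gives
$$
\Big\|\sum_kc_k(\Lambda^-_{Q_k})^{p^*}\Big\|_{L_\zeta(\sigma)}\lesssim\sA_{p,q}^{p^*}\Big\|\sum_kc_k1_{Q_k}\Big\|_{L_\zeta(\mu)}.
$$
With one term, this shows that $\sS_q\lesssim\sA_{p,q}$. Next let $E_k\subset Q_k$ be disjoint, let $v\ge0$, and take $c_k=\langle v1_{E_k}\rangle^\mu_{Q_k}$. By H\"older's inequality and (A4),
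$$
\int v\sum_k\frac{1_{E_k}}{\mu(Q_k)}\Big(\int_G(\Lambda^-_{Q_k})^{p^*}\dd\sigma\Big)\mathrm{d}\mu\lesssim\sA_{p,q}^{p^*}\,\s\,\sigma(G)^{1/\zeta'}\|v\|_{L_\zeta(\mu)}.
$$
The sets $E_k$ can be chosen to realize the maximum over $k$. Hence $\sS_{p,q}\lesssim\sA_{p,q}$.

\textbf{Step 2: reduction to dyadic pairs.} Fix finitely many pairs $J_l$. Restrict both measures to a compact interval containing these pairs, and regard them as measures on $\bR$. Each $\bar J_l$ lies in an interval $I_l$ with $|I_l|\lesssim|J_l|$, taken from one of two fixed shifted dyadic grids. After splitting the family in two, we may use a single grid.

Identify a dyadic interval $I$ with the pair $(I^-,I^+)$ of its left and right halves, and give it the coefficient $|I|^{-\varepsilon}$. Two points $s<t$ of $I_l$ are separated by exactly one such pair. Therefore
$$
\lambda(J_l)\sigma(J_l^-)1_{J_l^+}\lesssim\sum_{m\ge0}2^{-m\varepsilon}\sum_{I\subset I_l,\ |I|=2^{-m}|I_l|}\langle1_{J_l^-}\rangle^\sigma_{I^-}\,|I|^{-\varepsilon}\sigma(I^-)1_{I^+}.
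$$
For fixed $l$ and $m$, the intervals $I$ are disjoint, so $\sum_I(\langle1_{J_l^-}\rangle^\sigma_{I^-})^21_{I^-}\le(M_\sigma1_{J_l^-})^2$. By (A2), it suffices to prove \eqref{quad} for a finite family $\cP$ of dyadic pairs.

From now on, $\Lambda(I)$ and $\cM$ refer to these pairs and coefficients. For $Q$ in $\mathcal Q:=\{I^+:I\in\cP\}$, put
$$
\Phi_Q:=\max_{I\in\cP,\ I^+\subset Q}\Lambda(I)^{p^*}1_{I^-},\qquad S:=(\sS_q+\sS_{p,q})^{p^*}.
$$
Intersect all intervals with the compact interval fixed above. The testing conditions then give, for every dyadic $G$,
\begin{equation}\label{dyadtest}
\|\Phi_Q\|_{L_\zeta(\sigma)}\lesssim S\mu(Q)^{1/\zeta},\qquad\Big\|\max_{Q\in\mathcal Q}\frac{1_Q}{\mu(Q)}\int_G\Phi_Q\dd\sigma\Big\|_{L_{\zeta'}(\mu)}\lesssim S\sigma(G)^{1/\zeta'}.
\end{equation}

\textbf{Step 3: reduction to a scalar inequality.} For $g\ge0$, put $\alpha_Q=\mu(Q)^{-1}\int\Phi_Qg\dd\sigma$. We claim that
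\begin{equation}\label{claim}
\Big\|\max_{Q\in\mathcal Q}\alpha_Q1_Q\Big\|_{L_{\zeta'}(\mu)}\lesssim S\|g\|_{L_{\zeta'}(\sigma)}.
\end{equation}
Assume this for the moment. By duality, for all $c_Q\ge0$,
$$
\Big\|\sum c_Q\Phi_Q\Big\|_{L_\zeta(\sigma)}\lesssim S\Big\|\sum c_Q1_Q\Big\|_{L_\zeta(\mu)}.
$$
Given $h_k\ge0$, let $\mathcal Q_{km}$ consist of the maximal $Q\in\mathcal Q$ with $\langle h_k\rangle^\mu_Q>2^m$. Then
$$
(\cM h_k)^{p_1}\le\sum_m2^{(m+1)p_1}\sum_{Q\in\mathcal Q_{km}}\Phi_Q,\qquad\sum_m2^{(m+1)p_1}\sum_{Q\in\mathcal Q_{km}}1_Q\lesssim(M_\mu h_k)^{p_1}.
$$
Sum over $k$ and use (A2). We find that the norm of $\cM$ in Lemma \ref{maxform} is at most $NS^{1/p_1}$. So $\sA(\cP)\lesssim\sS_q+\sS_{p,q}$, and only \eqref{claim} remains to be proved.

\textbf{Step 4: selection with respect to $\mu$.} We follow the selection method of \cite{CF}. Go through $\mathcal Q$ in order of decreasing $\alpha_Q$. Select $Q$ if the part $E_Q$ of $Q$ outside the intervals already selected satisfies $\mu(E_Q)\ge\mu(Q)/2$. Let $\cE$ be the selected family. The sets $E_Q$, $Q\in\cE$, are disjoint.

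Every $Q\in\mathcal Q$ with $\alpha_Q>y$ has at least half of its mass covered by selected intervals $Q'$ with $\alpha_{Q'}>y$. Hence
$$
\Big\|\max_{Q\in\mathcal Q}\alpha_Q1_Q\Big\|^{\zeta'}_{L_{\zeta'}(\mu)}\le2\sum_{Q\in\cE}\alpha_Q^{\zeta'}\mu(Q).
$$
For $Q\in\cE$, let $\cP_Q$ be the set of $I\in\cP$ for which $Q$ is the smallest member of $\cE$ containing $I^+$. Put
$$
\Theta_Q=\max_{I\in\cP_Q}\Lambda(I)^{p^*}1_{I^-},\qquad\beta_Q=\frac1{\mu(Q)}\int\Theta_Qg\dd\sigma.
$$
Since $\Phi_Q\le\sum_{Q'\in\cE,\,Q'\subset Q}\Theta_{Q'}$, we have $\alpha_Q\le2\langle\sum_{Q'\in\cE}\beta_{Q'}1_{E_{Q'}}\rangle^\mu_Q$. The boundedness of $M_\mu$ gives
$$
\sum_{Q\in\cE}\alpha_Q^{\zeta'}\mu(Q)\lesssim\sum_{Q\in\cE}\beta_Q^{\zeta'}\mu(Q).
$$

\textbf{Step 5: principal intervals with respect to $\sigma$.} Running two stopping families in parallel is a device from \cite{LSSU}. Among the intervals $I^-$, $I\in\cP$, call the maximal ones principal. Inside a principal interval $G$, call principal the maximal $I^-$ with $\langle g\rangle^\sigma_{I^-}>2\langle g\rangle^\sigma_G$, and continue. These new intervals occupy at most half of the $\sigma$-mass of $G$. Therefore
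\begin{equation}\label{principal}
\sum_{G\text{ principal}}(\langle g\rangle^\sigma_G)^{\zeta'}\sigma(G)\le2\|M_\sigma g\|^{\zeta'}_{L_{\zeta'}(\sigma)}\lesssim\|g\|^{\zeta'}_{L_{\zeta'}(\sigma)}.
\end{equation}

Fix $Q\in\cE$, with dyadic parent $\hat Q$. For $I\in\cP_Q$, let $G$ be the smallest principal interval containing $I^-$, so that $\langle g\rangle^\sigma_{I^-}\le2\langle g\rangle^\sigma_G$. Since $I\subset\hat Q$, there are two cases.
\begin{itemize}
\item $G\supset\hat Q$. Then $G$ is the smallest principal interval containing $\hat Q$, which we call $G_Q$.
\item $G\subsetneq\hat Q$. Then $G$ is $Q$, or $G$ is the sibling of $Q$, or $I^+\subset\hat G\subset Q$. In the last situation, $Q$ is the smallest member of $\cE$ containing $\hat G$.
\end{itemize}
Let $\mathcal R_Q$ be the set of intervals $G$ arising in the second case. Each $G$ belongs to $\mathcal R_Q$ for at most three intervals $Q$.

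Every set $\{\Theta_Q>y\}$ is a disjoint union of intervals $I^-$ with $I\in\cP_Q$. So the integral defining $\beta_Q$ does not decrease if $g$ is replaced by $\max_{I\in\cP_Q}\langle g\rangle^\sigma_{I^-}1_{I^-}$. This function is at most
$$
2\langle g\rangle^\sigma_{G_Q}1_{G_Q}+2\max_{G\in\mathcal R_Q}\langle g\rangle_G^\sigma1_G,
$$
where the first term is omitted if $G_Q$ does not exist. We now use $\Theta_Q\le\Phi_Q$, H\"older's inequality and the first part of \eqref{dyadtest}:
$$
\beta_Q^{\zeta'}\mu(Q)\lesssim(\langle g\rangle^\sigma_{G_Q})^{\zeta'}\Big(\frac1{\mu(Q)}\int_{G_Q}\Phi_Q\dd\sigma\Big)^{\zeta'}\mu(E_Q)+S^{\zeta'}\sum_{G\in\mathcal R_Q}(\langle g\rangle_G^\sigma)^{\zeta'}\sigma(G).
$$
Sum over $Q\in\cE$. In the first term, group together all $Q$ with the same $G_Q$, and use the disjointness of the sets $E_Q$ and the second part of \eqref{dyadtest}. Both sums are then at most $NS^{\zeta'}$ times the left side of \eqref{principal}. This proves \eqref{claim}.
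\end{proof}

\appendix
\section{Maximal, Littlewood--Paley and Hardy inequalities}

In (A1)--(A4), the exponents $p,q,r$ belong to $(1,\infty)$, and $\nu$ is a locally finite measure on an interval of the real line.

\smallskip
\noindent\textbf{(A1)} If $w\in A_p$, then $\|g\|_{L_p}\approx\|(\sum_j|\Delta_jg|^2)^{1/2}\|_{L_p}$ \cite{Ku}, and $\bM$ is bounded on $L_p(\bR^d,w\dd x;\ell^r)$ \cite{AJ}.

\smallskip
\noindent\textbf{(A2)} The operator $M_\nu$, acting in the time variable, is bounded on $L_q(\nu;L_p(\Omega;\ell^r))$ and on $L_q(\nu;\ell^\infty)$, uniformly in $\nu$.

For Lebesgue measure, this is the lattice form of the Fefferman--Stein inequality \cite{FS,RdF}. For general $\nu$, restrict to a compact interval and use the map $\tau$ from the proof of Proposition \ref{windows}. Preimages of intervals under $\tau$ are intervals, so $(M_\nu h)\circ\tau\le M(h\circ\tau)$.

\smallskip
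\noindent\textbf{(A3)} Suppose that a supremum of positive linear operators, applied to $|h|$, is bounded between two $L_q$-spaces. Then it is bounded, with the same norm, between the corresponding $\ell^r$-valued spaces for $q\le r\le\infty$.

Indeed, linearize the supremum in each coordinate. The resulting linear operator is bounded for $r=q$ and $r=\infty$, and we interpolate.

\smallskip
\noindent\textbf{(A4)} Let $E_{lk}\subset Q_l$ be disjoint for each fixed $k$. For $g_k\ge0$ and $1\le s<\infty$,
$$
\Big\|\Big(\sum_l\langle g_k1_{E_{lk}}\rangle^\nu_{Q_l}1_{Q_l}\Big)_k\Big\|_{L_q(\nu;\ell^s)}\lesssim\|(g_k)\|_{L_q(\nu;\ell^s)}.
$$
This is dual to (A2), because the pairing of the left side with $v_k\ge0$ is at most $\sum_k\int g_kM_\nu v_k\dd\nu$.

\smallskip
\noindent\textbf{(A5)} For $0<q<\infty$, $h_l\in L_p(\Omega;\ell^2)$ and independent random signs $\epsilon_l$,
$$
\bE\Big\|\sum_l\epsilon_lh_l\Big\|_{L_p(\ell^2)}^q\approx\Big\|\Big(\sum_l|h_l|_{\ell^2}^2\Big)^{1/2}\Big\|^q_{L_p}.
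$$
This follows from the Kahane--Khintchine inequalities \cite[Chapter 6]{HNVW}.

\smallskip
\noindent\textbf{(A6)} The least constant in \eqref{hardy} is comparable to $\sup_jW_j^{1/q}\|(d_l)_{l\le j}\|_{\ell^\rho}$, where $1/\rho=(1/a-1/q)\vee0$.

For $q>a$, this is Muckenhoupt's characterization of Hardy's inequality for measures \cite{M}, with the exponent $q/a$. For $q\le a$, it follows from $\ell^q\subset\ell^a$ and from testing on sequences with one nonzero term.

\end{document}
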